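\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spr}{\operatorname{sp}}

\title{The exact threshold and limit law for hypercubes in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the probability that a random graph on $n$ vertices contains the $d$-dimensional hypercube, up to an additive $o(1)$ as $d\to\infty$, for every $n\ge 2^d$ and every edge density. The two standard models behave differently.
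\begin{itemize}
\item[--] In $G(n,m)$ a cube appears as soon as the expected number of cubes diverges. At constant expectation the number is asymptotically compound Poisson, and it is Poisson for spanning cubes.
\item[--] In $G(n,p)$ the mean is distorted by a lognormal factor. A spanning cube appears only when the expected number reaches $\exp((3/4+o(1))d^2)$, and the transition has a Gaussian profile.
\end{itemize}
In particular, we find the exact threshold and critical window in the spanning cube problem of Bollob\'as, for which Riordan had shown that the threshold is $1/4+O(\log d/d)$.
\end{abstract}

\maketitle

\section{Introduction}

For many fixed graphs, the way in which a first copy arrives in a random graph is completely understood. If the graph is strictly balanced, then Bollob\'as \cite{B} and Karo\'nski and Ruci\'nski \cite{KR} showed that the number of copies is asymptotically Poisson when its mean converges. Much less is known when the graph grows with its host. The theorem of Park and Pham \cite{PP} gives the threshold up to a logarithmic factor, and Zhukovskii \cite{Z} gives it up to a factor $1+o(1)$ for a large class of regular spanning graphs. Neither result describes the transition itself.

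The hypercube $Q_d$ has long been a test case for large subgraphs. Bollob\'as asked whether $G(2^d,1/2)$ typically contains a spanning copy of $Q_d$. Alon and F\"uredi \cite{AF} proved that $G(2^d,p)$ does for every fixed $p>1/2$. Riordan \cite{R} then answered the question by showing that any fixed $p>1/4$ suffices. His argument, a second moment calculation in $G(n,m)$, became one of the main general tools for spanning subgraphs. For the cube it works down to $p=1/4+O(\log d/d)$; see \cite[Section 4.2]{Bo}. The first moment shows that the constant $1/4$ cannot be lowered.

Since the cube has $d2^{d-1}$ edges, the remaining gap is large on the natural scale. At Riordan's density the expected number of cubes is superexponential in the number of vertices. It is natural to ask how large the expectation really has to be, how wide the transition is, and what happens inside it. To our knowledge these questions have remained open for the cube. For non-linear Hamilton cycles in random hypergraphs, Narayanan and Schacht \cite{NS} conjectured that any divergent expectation is enough, and Chin \cite{C} proved this and found the limit law of the count.

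In this paper we answer all three questions for the cube, with no restriction on the order of the host graph. A divergent expectation is always enough in $G(n,m)$, but not in $G(n,p)$. When the cube occupies a proportion of the vertices bounded away from $0$ and $1$, its copies arrive in clusters, and the limit law is no longer Poisson.

\subsection{Main definitions}
The cube $Q_d$ has vertex set $\FF_2^d$, and two vertices are adjacent if they differ in one coordinate. It has $v=2^d$ vertices, $h=dv/2$ edges and $v\,d!$ automorphisms. Let $n=n(d)\ge v$ be arbitrary, and put $N=\binom n2$. The number of copies of $Q_d$ in the complete graph on $n$ vertices is
\[ K=\frac{(n)_v}{v\,d!}, \]
where $(n)_v=n(n-1)\cdots(n-v+1)$. We write $Z$ for the number of copies in a random graph. Its mean is $Kp^h$ in $G(n,p)$ and
\[ \mu_m=K\frac{(m)_h}{(N)_h} \]
in $G(n,m)$. Our results involve the parameters
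\[ p^*=K^{-1/h},\qquad \sigma^2=\frac{h^2(1-p^*)}{Np^*},\qquad \rho=\big((n)_v\big)^{1/v},\qquad \gamma=\frac{v(n-v)}{\rho^2}. \]
Thus $p^*$ is the first moment threshold in $G(n,p)$. We have $n/e\le\rho\le n$, and so $\gamma\le e^2v/n$. If $v/n\to\alpha\in(0,1]$, then Stirling's formula gives
\[ p^*\to\tfrac14,\qquad \sigma^2\sim\tfrac32\alpha^2d^2,\qquad \gamma\to e^2\alpha(1-\alpha)^{(2-\alpha)/\alpha}. \]

\subsection{Results}
Our first theorem is a single formula for the containment probability.

\begin{theorem}\label{thm:gnp}
Let $\xi$ be a standard normal random variable. As $d\to\infty$, uniformly in $n\ge2^d$ and $p\in[0,1]$,
\[ \PP\big(Q_d\subset G(n,p)\big)=1-\EE\exp\Big(-Kp^h\,e^{\sigma\xi-\sigma^2/2}\Big)+o(1). \]
\end{theorem}

If $n/(d2^d)\to\infty$, then $\sigma\to0$ and the probability is $1-e^{-\EE Z}+o(1)$. If $n$ has order $d2^d$, then the lognormal factor has a non-degenerate effect. For smaller $n$ it governs the whole transition, as in the spanning case.

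\begin{corollary}\label{cor:spanning}
Let $n=2^d$, let $x\in\mathbb R$ be fixed, and let $p=p^*\exp\big((\sigma^2/2+x\sigma)/h\big)$. Then
\[ \PP\big(Q_d\subset G(n,p)\big)\longrightarrow\PP(\xi\le x). \]
In particular, the transition takes place in a window of width $\Theta(1/n)$, centered at
\[ p=\frac14e^{2/d}\Big(1+\Big(\frac32+o(1)\Big)\frac dn\Big), \]
where $\EE Z=\exp((3/4+o(1))d^2)$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:gnp} the probability is $1-\EE\exp(-e^{\sigma(x+\xi)})+o(1)$, and $\sigma\to\infty$. The other statements follow from $\sigma^2\sim3d^2/2$ and $p^*=\frac14e^{2/d}(1+O(\log d/n))$.
\end{proof}

Theorem \ref{thm:gnp} is derived from the following description of the count in $G(n,m)$.

\begin{theorem}\label{thm:gnm}
Let $d\to\infty$, let $n\ge2^d$, and let $Z$ be the number of copies of $Q_d$ in $G(n,m)$.
\begin{enumerate}
\item[1.] If $\mu_m\to\infty$, then $Z/\mu_m\to1$ in $L^2$.
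\item[2.] If $\mu_m\to\lambda\in(0,\infty)$ and $\gamma\to\gamma_0$, then
\[ Z\overset{\mathrm d}{\longrightarrow}\sum_{j\ge0}2^j\,\Pi_j, \]
where the $\Pi_j$ are independent Poisson variables with means $\lambda e^{-\gamma_0}(\gamma_0/2)^j/j!$.
\end{enumerate}
\end{theorem}

For spanning cubes $\gamma=0$, so the limit in part 2 is $\mathrm{Pois}(\lambda)$. The theorem also determines the law of the time $\tau$ at which the random graph process on $n$ vertices first contains $Q_d$.

\begin{corollary}\label{cor:hitting}
For every fixed $x\in\mathbb R$, as $d\to\infty$ and uniformly in $n\ge2^d$,
\[ \PP\Big(h\log\frac{\tau}{Np^*}-\frac{\sigma^2+\gamma}{2}\le x\Big)\longrightarrow1-e^{-e^x}. \]
\end{corollary}

\subsection{Proof overview}
In $G(n,p)$ the second moment of $Z$ is inflated by the fluctuations of the number of edges. As in the work of Janson \cite{J} and Riordan \cite{R}, we remove this effect by working in $G(n,m)$. It returns at the end as the factor $e^{\sigma\xi-\sigma^2/2}$.

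The main task is to bound the contribution of two cubes with a large intersection. The standard method, used in \cite{R}, is to count embeddings along a spanning forest of the intersection. This loses a factor polynomial in $d$ at every vertex. At the first moment threshold we cannot afford such a loss once a component has $v/\mathrm{poly}(d)$ vertices.

For these components we use the faces of the cube instead. A map that preserves the four edges of a face satisfies a linear equation over $\FF_2$. We show that if the degrees in the large components fall short of $d$ by $D$ in total, then these equations leave only $O(D/d)$ degrees of freedom. The large components, together with their embeddings, can then be described with $O(D\log d/d)$ bits. This is negligible next to the cost of the missing edges, which is exponential in $D$.

It follows that two cubes near the threshold either meet in a small matching or differ by moving a few vertices to unused positions. This allows us to describe all the cubes present when the expectation is about $d$. We then delete random edges to bring the expectation down to a constant. This last step is the subsampling argument of Chin \cite[Section 5]{C}, applied here to clusters of copies.

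\subsection{Organization}
Section \ref{sec:second} contains the second moment estimate and proves part 1 of Theorem \ref{thm:gnm}. Section \ref{sec:clusters} describes the clusters. We prove part 2 of Theorem \ref{thm:gnm} in Section \ref{sec:gnm}, and Corollary \ref{cor:hitting} and Theorem \ref{thm:gnp} in Section \ref{sec:gnp}.

\subsection{Notation}
All asymptotic statements are as $d\to\infty$ and are uniform in $n\ge v$. We always assume that $d$ is large. We fix a copy $Q$ of $Q_d$ on a set $V\subset[n]$, which we identify with $\FF_2^d$. The unit vectors are $\be_1,\dots,\be_d$. For $S\subset V$, we write $e(S)$ for the number of edges of $Q$ inside $S$ and $\partial S$ for the number leaving $S$. A \emph{face} is a $4$-cycle of $Q$. The four vertices of a face sum to zero, and two distinct vertices of $Q$ have at most two common neighbors.

\section{Second moment computation}\label{sec:second}

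Put $t_m=h\log(m/(Np^*))$, and call $m$ \emph{admissible} if $|t_m|\le3d^2$. In this section $m$ is admissible unless stated otherwise, and we write
\[ \mu=\mu_m,\qquad q=\frac mN,\qquad \theta=\frac{N}{m-2h},\qquad P_\ell=\frac{(m)_\ell}{(N)_\ell}. \]
Since $K\le n^v$, we have $p^*\ge n^{-2/d}$, and so
\begin{equation}\label{eq:sigma}
\sigma^2\le\frac{h^2}{Np^*}\le d^2v^2n^{2/d-2}\le4d^2.
\end{equation}
As $m=(1+O(d/v))Np^*$, it follows that $h/m=O(d/v)$, that $h^3/m^2=o(1)$, and that $h^2(1/m-1/N)=\sigma^2+o(1)$. Expanding the logarithm now gives $P_\ell=q^\ell\exp(-\sigma^2\ell^2/(2h^2)+o(1))$ for $\ell\le2h$. In particular,
\begin{equation}\label{eq:mu}
\log\mu_m=t_m-\sigma^2/2+o(1).
\end{equation}
The sequence $\mu_m$ is non-decreasing, and consecutive admissible values of $t_m$ differ by $O(d/v)$. Hence every $m$ with $1/d\le\mu_m\le2d$ is admissible. Also, the least integer $m_1$ with $\mu_{m_1}\ge d$ satisfies $\mu_{m_1}\sim d$. Finally, $(p^*)^{-d/2}=K^{1/v}$, so
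\begin{equation}\label{eq:theta}
q^{-d/2}=\rho\,e^{O(d^2/v)},\qquad \theta^{d/2}=\rho\,e^{O(d^2/v)},\qquad 4^{1-2/d}\le\theta\le2n^{2/d}.
\end{equation}

For an injection $\pi$ from a subset of $V$ to $[n]$, let $F_\pi$ be the graph on its domain formed by the edges of $Q$ that $\pi$ maps to edges of $Q$. Let $X(\pi)$ be the number of edges of $F_\pi$, and $\nu(\pi)$ the number of its non-isolated vertices. When the domain is $V$, we call the other $b(\pi)=h-X(\pi)$ edges of $Q$ \emph{broken}. For a class $\mathcal C$ of injections $V\to[n]$, define
\[ \Sigma(\mathcal C)=\frac1{(n)_v}\sum_{\pi\in\mathcal C}w(X(\pi)),\qquad\text{where } w(x)=\frac{P_{2h-x}}{P_h^2}. \]
A uniformly random $\pi$ gives a uniformly random copy $\pi(Q)$. So $\EE Z^2/\mu^2$ is the value of $\Sigma$ on the class of all injections. Likewise, the expected number of ordered pairs of copies with a given isomorphism-invariant property is $\mu^2\Sigma(\mathcal C)$, where $\mathcal C$ consists of those $\pi$ for which $(Q,\pi(Q))$ has the property. Since $1/\theta\le P_{\ell+1}/P_\ell\le q$ for $\ell\le2h$, we have
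\begin{equation}\label{eq:w}
w(x)\le w(0)\theta^x,\qquad w(0)=e^{-\sigma^2+o(1)},\qquad w(h-b)\le q^b/P_h.
\end{equation}

Call $\pi$ \emph{near} if it differs from some automorphism of $Q$ on at most $v/d^4$ vertices. The following four cases cover all injections.
\begin{itemize}
\item[$\cdot$] Lemma \ref{lem:small}: the maps with $\nu(\pi)\le v^{1/3}$ give the main term.
\item[$\cdot$] Lemma \ref{lem:dust}: the other maps for which $F_\pi$ has no component larger than $v/d^{10}$ are negligible.
\item[$\cdot$] Lemma \ref{lem:near}: the near maps contribute $O(1/\mu)$.
\item[$\cdot$] Lemma \ref{lem:large}: the remaining maps are negligible.
\end{itemize}

We use two standard facts. First, a graph of maximum degree $d$ has at most $(ed)^{s-1}$ subtrees on $s$ vertices through a given vertex \cite[Lemma 2.1]{BCKL}, and hence at most that many connected $s$-sets through it. Second, the edge-isoperimetric inequality in the cube \cite{Ha,Ht} states that $e(S)\le\frac12|S|\log_2|S|$ for all nonempty $S\subset V$. In particular,
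\begin{equation}\label{eq:boundary}
\partial S\ge\min\{|S|,v-|S|\}.
\end{equation}
It also implies that if $|S|=s\ge1$, $c\in\{0,2\}$ and $4^cs\le v$, then
\begin{equation}\label{eq:iso}
\theta^{e(S)+cs}\le\big(5\cdot4^c\rho s/v\big)^s.
\end{equation}
Indeed, with $y=v/(4^cs)\in[1,v]$, the left side is at most $(\theta^{d/2}y^{-\log_4\theta})^s$. By \eqref{eq:theta} we have $\theta^{d/2}\le5\rho/4$ and $y^{-\log_4\theta}\le y^{2/d-1}\le4/y$.

We will often sum terms of the form $(as/r)^s$. These decrease by a factor of at least $2$ at each step as long as $s\le r/(2ea)$, so such a sum is at most twice its first term.

\begin{lemma}\label{lem:small}
The injections with $\nu(\pi)\le v^{1/3}$ contribute at most $1+o(1)$ to $\Sigma$. Those among them for which $F_\pi$ is not a matching contribute $O(d^6/v)$.
\end{lemma}
\begin{proof}
Give a subtree $T$ of $Q$ the weight $\theta-1$ if it is a single edge, and $\theta^{e(V(T))}$ if it has at least three vertices. The weight of a forest without isolated vertices is the product of the weights of its components.

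Choose a spanning tree in each component of $F_\pi$ with at least three vertices, and add any subset of the isolated edges of $F_\pi$. The weights of the resulting forests sum to at least $\theta^{X(\pi)}$. If $F_\pi$ is not a matching, then each of these forests has a component with at least three vertices.

A fixed forest with component sizes $s_i$, where $t=\sum s_i\le v^{1/3}$, lies in $F_\pi$ with probability at most
\[ \frac{1}{(n)_t}\prod_ivd^{s_i-1}=(1+o(1))\prod_i\frac{vd^{s_i-1}}{n^{s_i}}. \]
Let $a_s$ be $vd^{s-1}n^{-s}$ times the total weight of the subtrees on $s$ vertices. Then
\[ a_2=\frac{2h^2(\theta-1)}{n^2}\le h^2\Big(\frac1{m-2h}-\frac1N\Big)=\sigma^2+o(1). \]
For $s\ge3$, inequality \eqref{eq:iso} gives $a_s\le v^2(5ed^2s/v)^s$. So $a=\sum_{3\le s\le v^{1/3}}a_s$ is $O(d^6/v)$. Summing over forests, the two contributions are at most $(1+o(1))w(0)e^{a_2+a}$ and $(1+o(1))w(0)e^{a_2}(e^a-1)$ respectively. The lemma follows from \eqref{eq:w}.
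\end{proof}

We state the next bound for maps defined on part of the cube, since we will use it again in that form.

\begin{lemma}\label{lem:dust}
Let $R\subset V$ have size $r\ge v/d^7$, and let $R'\subset[n]$ satisfy $|R'|=n-v+r$ and $|R'\cap V|=r$. If $\pi\colon R\to R'$ is a uniformly random injection, then
\[ \EE\Big[2^{\nu(\pi)}\theta^{X(\pi)}\one\{\text{every component of $F_\pi$ has at most $v/d^{10}$ vertices}\}\Big]\le e^{O(d^4)}. \]
In particular, the injections $V\to[n]$ with $\nu(\pi)>v^{1/3}$ and no component larger than $v/d^{10}$ contribute $O(1/v)$ to $\Sigma$.
\end{lemma}
\begin{proof}
We have $n-v+r\ge nr/v$, and hence $(n-v+r)_t\ge(nr/(ev))^t$ for $t\le r$. So a forest in $Q[R]$ with component sizes $s_i\ge2$ lies in $F_\pi$ with probability at most $\prod_i rd^{s_i-1}(ev/(nr))^{s_i}$. Sum over the possible spanning forests of the non-trivial components of $F_\pi$, and use \eqref{eq:iso}. The expectation is then at most $\exp(\sum_{2\le s\le v/d^{10}}c_s)$, where
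\[ c_s=r(ed)^{s-1}\cdot2^s\Big(\frac{5\rho s}v\Big)^s\cdot rd^{s-1}\Big(\frac{ev}{nr}\Big)^s\le r^2\Big(\frac{80d^2s}{r}\Big)^s. \]
Since $v/d^{10}\le r/d^3$, the sum is $O(d^4)$. Taking $R=V$ bounds the stated contribution by $w(0)2^{-v^{1/3}}e^{O(d^4)}=O(1/v)$.
\end{proof}

A \emph{relocation} of a copy $C$ of $Q_d$ is obtained as follows. Choose an independent set in $C$, possibly empty, and replace its vertices by distinct vertices outside $C$, each joined to the neighbors of the vertex it replaces.

\begin{lemma}\label{lem:near}
The near injections contribute $O(1/\mu)$ to $\Sigma$. Those among them for which $\pi(Q)$ is not a relocation of $Q$ contribute $O(d^6/(v\mu))$.
\end{lemma}
\begin{proof}
Precomposing $\pi$ with an automorphism changes neither $\pi(Q)$ nor $b(\pi)$. So by \eqref{eq:w}, the contribution is at most $\mu^{-1}\sum q^{b(\pi)}$, where the sum is over injections for which $B=\{x:\pi(x)\ne x\}$ has size at most $v/d^4$.

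A \emph{piece} is a pair $(S,\psi)$, where $S\subset V$ is connected, $|S|\le v/d^4$, and $\psi\colon S\to[n]$ is an injection without fixed points. Extend $\psi$ by the identity on $V\setminus S$. Give the piece the weight $q^b$, where $b$ is the number of edges of $Q$ that this extension does not map to edges of $Q$. The restrictions of $\pi$ to the components of $Q[B]$ are pieces, and $q^{b(\pi)}$ is the product of their weights. Let $\beta_s$ be the total weight of the pieces with $|S|=s$.

Consider such a piece. There are $ds-e(S)$ edges meeting $S$. A vertex $x\in S$ with $\psi(x)\notin V$ keeps none of its edges. Any other $x\in S$ keeps at most two edges to $V\setminus S$, since $x$ and $\psi(x)$ have at most two common neighbors. Let $T_1,T_2,\dots$ be the vertex sets of the components of $F_\psi$ inside $S\cap\psi^{-1}(V)$, including singletons. As $1/q\le\theta$, the weight is at most
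\[ q^{ds}\theta^{e(S)}\prod_i\theta^{e(T_i)+2|T_i|}\le\Big(\frac2{\rho^2}\Big)^s\Big(\frac{5\rho s}{v}\Big)^s\prod_i\frac{(160\rho)^{|T_i|}}{v}. \]
Here we used \eqref{eq:theta}, \eqref{eq:iso} and the bound $(t/v)^t\le2^t/v$ for $1\le t\le v$.

To specify $\psi$, take a rooted spanning tree of $F_\psi$ on each $T_i$. A vertex mapped outside $V$ has at most $n$ images, and a root has at most $v$. For any other vertex there are at most $d^2$ choices of parent and image. So for a fixed $S$, the sum over $\psi$ of the last product is at most $(n+160\rho+160d^2\rho)^s$, and at most $n+160\rho$ when $s=1$. Since $n\le e\rho$, it follows that
\[ \beta_1=O(1),\qquad \beta_s\le v\Big(\frac{O(d^3)s}{v}\Big)^s,\qquad\text{and so}\qquad\sum_{2\le s\le v/d^4}2^s\beta_s=O(d^6/v). \]
Thus the sum of the weights of all families of pieces is $O(1)$. This remains true if a family on $t$ vertices receives an extra factor $2^t$. The first claim follows.

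Suppose that $\pi(Q)$ is not a relocation. One possibility is that $Q[B]$ has a component with at least two vertices, and such maps have total weight $O(d^6/v)$. Otherwise $B$ is independent and some $x\in B$ has $\pi(x)\in V$. Injectivity then forces $\pi(x)\in B\setminus\{x\}$. If the other pieces cover $t$ vertices, there are at most $vt$ choices for $(x,\pi(x))$, each of weight at most $q^{d-2}$. Such maps therefore have total weight $O(vq^{d-2})$. This is $O(1/v)$, because $v\theta^2\le80\rho$ by \eqref{eq:iso}.
\end{proof}

The last case needs two combinatorial lemmas. The first says that a map which is not near has many broken edges.

\begin{lemma}\label{lem:stability}
If $\pi\colon V\to[n]$ is an injection with $b(\pi)\le v/(9d^5)$, then $\pi$ is near.
\end{lemma}
\begin{proof}
If a function on $V$ changes value across at most $k$ edges, then it is constant outside a set of at most $2k$ vertices. To see this, apply \eqref{eq:boundary} to the largest level set if that has size at least $v/2$, and sum \eqref{eq:boundary} over all level sets otherwise.

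Write $b=b(\pi)$. Let $\tilde\pi(x)=\pi(x)$ if $\pi(x)\in V$, and $\tilde\pi(x)=0$ otherwise. The two maps differ on at most $2b/d$ vertices. Put $g_i(x)=\tilde\pi(x)+\tilde\pi(x+\be_i)$. Then $g_i(x+\be_i)=g_i(x)$. For $j\ne i$ we have $g_i(x+\be_j)=g_i(x)$ unless the face at $x$ in directions $i,j$ has a broken edge. At most $db$ faces have a broken edge, so the functions $g_i$ change value across at most $4db$ edges in total.

Hence there are $z_1,\dots,z_d\in\FF_2^d$ such that $g_i(x)=z_i$ for all but at most $8db$ pairs $(x,i)$. The function $\tilde\pi(x)+\sum_ix_iz_i$ then changes value across at most $4db$ edges. So $\pi$ agrees with an affine map $\phi(x)=z_0+\sum_ix_iz_i$ outside a set of at most $9db\le v/d^4$ exceptional vertices.

The map $\phi$ takes more than $v/2$ values, so it is a bijection. In each direction $i$, some unbroken edge has no exceptional endpoint, so $z_i$ is a unit vector. Thus $\phi$ is an automorphism of $Q$.
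\end{proof}

The second lemma is the key counting estimate. For $A\subset V$ and an injection $\psi\colon A\to V$, we call $D=d|A|-2X(\psi)$ the \emph{deficiency} of $(A,\psi)$.

\begin{lemma}\label{lem:encoding}
Let $v/d^{10}\le D\le dv$. The number of pairs $(A,\psi)$ of deficiency $D$ for which $F_\psi$ has at most $d^{10}$ components is at most $\exp(O(D\log d/d))$.
\end{lemma}
\begin{proof}
For $x\in V$ of Hamming weight at least two, let $i,j$ be its first two nonzero coordinates, and let $f_x$ be the face $\{x,x+\be_i,x+\be_j,x+\be_i+\be_j\}$. The other three vertices of $f_x$ have smaller weight than $x$.

Call a face \emph{mixed} if it meets $A$ but is not a subgraph of $F_\psi$. A mixed face contains an edge that meets $A$ and is not in $F_\psi$, and there are at most $D$ such edges. A uniformly random automorphism sends each edge to a uniformly random edge. So it sends a given face to a mixed face with probability at most $4D/h$. We may therefore replace $(A,\psi)$ by $(\phi^{-1}A,\psi\phi)$, for a suitable automorphism $\phi$, and assume that at most $4Dv/h=8D/d$ of the faces $f_x$ are mixed. This costs a factor $v\,d!$ in the count.

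Let $U$ consist of the vertices of weight at most one and the vertices $x$ for which $f_x$ is mixed. Then $|U|\le u:=9D/d$. For $x\notin U$, the face $f_x$ is either contained in $A$ or disjoint from it. By induction on the weight, $A$ is therefore determined by $U$ and $A\cap U$.

Let $\mathcal W$ be the vector space of functions $A\to\FF_2$ that sum to zero on $f_x$ for every $x\in A\setminus U$. Such a function is determined by its values on $A\cap U$, so $\dim\mathcal W\le u$. For $x\in A\setminus U$, the map $\psi$ sends $f_x$ to a face. Hence each of the $d$ coordinates of $\psi$ belongs to $\mathcal W$.

Choose a root in each component of $F_\psi$. Consider the linear functionals on $\mathcal W$ given by evaluation at a root, and by $g\mapsto g(x)+g(y)$ for an edge $xy$ of $F_\psi$. Their common kernel is zero, so they span the dual of $\mathcal W$. Therefore the roots and some set of at most $u$ edges already span it. It follows that $\psi$ is determined by the images of the roots and the values $\psi(x)+\psi(y)\in\{\be_1,\dots,\be_d\}$ on these edges.

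Writing $\binom{M}{\le u}=\sum_{i\le u}\binom Mi$, the number of pairs is thus at most
\[ v\,d!\cdot\binom{2v}{\le u}\cdot\binom{hd}{\le u}\cdot(v^2+1)^{d^{10}}. \]
Since $v/d^{11}\le u\le9v$, each of the two middle factors is at most $(ed^2v/u)^u\le(ed^{13})^u$. The remaining factors are $e^{O(d^{11})}$, which is negligible.
\end{proof}

\begin{lemma}\label{lem:large}
The injections that are not near, and for which $F_\pi$ has a component with more than $v/d^{10}$ vertices, contribute $O(1/v)$ to $\Sigma$.
\end{lemma}
\begin{proof}
For such a map $\pi$, let $A$ be the union of the components of $F_\pi$ with more than $v/d^{10}$ vertices. Put $\psi=\pi|_A$, $R=V\setminus A$ and $r=|R|$. Then $\psi(A)\subset V$, and $F_\psi$ has at most $d^{10}$ components. If $D$ is the deficiency of $(A,\psi)$, then
\[ X(\pi)=\frac{d|A|-D}{2}+X(\pi|_R). \]
We fix a pair $(A,\psi)$ that arises in this way, and average over the extension $\pi|_R$.

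If $r\ge v/d^7$, then $D\ge\partial A\ge v/d^{10}$ by \eqref{eq:boundary}. By Lemma \ref{lem:dust} with $R'=[n]\setminus\psi(A)$, the relevant extensions contribute at most $e^{O(d^4)}$ to the average of $\theta^{X(\pi|_R)}$.

If $r<v/d^7$, then Lemma \ref{lem:stability} gives $D\ge2b(\pi)-dr\ge v/(5d^5)$. In this case $X(\pi|_R)\le dr/2\le3D/d$.

A random injection extends $\psi$ with probability $1/(n)_{|A|}\le\rho^{-|A|}$, and $\theta^{d|A|/2}\rho^{-|A|}\le e^{O(d^2)}$ by \eqref{eq:theta}. By \eqref{eq:w} and Lemma \ref{lem:encoding}, the total contribution is at most
\[ e^{O(d^4)}\sum_{D\ge v/d^{10}}e^{O(D\log d/d)}\,\theta^{-D/2+3D/d}. \]
Since $\theta\ge3$, this is at most $\exp(-v/(2d^{10}))$.
\end{proof}

Call a pair of copies \emph{scattered} if their common edges form a matching on at most $v^{1/3}$ vertices. Adding up the four cases gives the result of this section.

\begin{proposition}\label{prop:second}
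For admissible $m$, we have
\[ \frac{\EE Z^2}{\mu^2}\le1+o(1)+O(1/\mu). \]
Moreover, the expected number of ordered pairs $(C,C')$ of copies in $G(n,m)$ that are not scattered, and in which $C'$ is not a relocation of $C$, is $O((\mu+\mu^2)d^6/v)$.
\end{proposition}

To deduce part 1 of Theorem \ref{thm:gnm}, let $Z_m$ be the number of copies in the graph $G_m$ obtained after $m$ steps of the random graph process. Given $G_m$, the graph $G_{m-1}$ is obtained by deleting a uniformly random edge. So $\EE[Z_{m-1}/\mu_{m-1}\mid G_m]=Z_m/\mu_m$ for $m>h$. By Jensen's inequality, $\EE Z_m^2/\mu_m^2$ is non-increasing in $m$. If $\mu_m\to\infty$, then $\min\{m,m_1\}$ is admissible, and Proposition \ref{prop:second} at that value gives $\EE Z_m^2/\mu_m^2\le1+o(1)$, as required.

\section{Clusters of cubes}\label{sec:clusters}

In this section $m=m_1$, so that $\mu\sim d$, and $G=G(n,m_1)$. We assume that $\gamma\to\gamma_0$. Implied constants may depend on the fixed integer $k$ below.

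Let $C$ be a copy of $Q_d$. For $x\in V(C)$ and $y\notin V(C)$, the \emph{star} of $(x,y)$ consists of the $d$ pairs joining $y$ to the neighbors of $x$ in $C$. We call $(x,y)$ a \emph{spare} of $C$ if its star lies in $G$, and we write $\spr(C)$ for the number of spares. A set of pairs $(x,y)$ is \emph{separated} if the vertices $x$ are distinct and non-adjacent in $C$, and the vertices $y$ are distinct. For $C\subset G$, the relocations of $C$ in $G$ correspond bijectively to the separated sets of spares.

\begin{lemma}\label{lem:spares}
Fix $k\ge1$ and condition on $C\subset G$. The expected number of separated $k$-sets of spares of $C$ is $\gamma_0^k/k!+o(1)$. The expected number of other $k$-sets of spares is $O(v^{-1/2})$.
\end{lemma}
\begin{proof}
Any $\ell=O(d)$ pairs that are not edges of $C$ are all present with conditional probability $(1+o(1))q^\ell$. Also $q^d\sim\rho^{-2}$ by \eqref{eq:theta}. Stars with different centers $y$ are edge-disjoint, and two stars with the same center share at most two edges.

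There are $(v(n-v))^k/k!+O(dv^{k-1}n^k)$ separated $k$-sets of pairs, which gives the first claim. The non-separated sets with distinct centers contribute $O(dv^{k-1}n^kq^{dk})=O(d/v)$. Those with a repeated center contribute $O(v^kn^{k-1}q^{dk}\theta^{k^2})=O(\theta^{k^2}/n)$. This is $O(v^{-1/2})$, since $\theta\le2n^{2/d}$.
\end{proof}

Let $\cG$ be the event that the following three statements hold.
\begin{itemize}
\item[(i)] For all copies $C,C'\subset G$, either the pair is scattered or $C'$ is a relocation of $C$.
\item[(ii)] For every copy $C\subset G$, the set of all spares of $C$ is separated.
\item[(iii)] $Z\le d^2$.
\end{itemize}
By Proposition \ref{prop:second}, Lemma \ref{lem:spares} with $k=2$ and Markov's inequality, $\PP(\cG)=1-o(1)$.

Suppose that $\cG$ holds. The \emph{cluster} of a copy $C\subset G$ is the set of its relocations in $G$. It has $2^{\spr(C)}$ members, so $\spr(C)\le2\log_2d$. The \emph{core} of the cluster is the set of edges common to all its members. It has $h-d\spr(C)$ edges, and the members use only $2d\spr(C)$ further edges between them. In particular, no two members form a scattered pair, so by (i) they are relocations of each other. The clusters therefore partition the copies in $G$, and any two copies in different clusters form a scattered pair.

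\begin{lemma}\label{lem:clusters}
On $\cG$, let $L_j$ be the number of clusters of size $2^j$, and set $L_j=0$ otherwise. For every fixed $j\ge0$,
\[ \frac{L_j}{\mu}\overset{\mathrm p}{\longrightarrow}\frac{e^{-\gamma_0}(\gamma_0/2)^j}{j!}. \]
\end{lemma}
\begin{proof}
Fix $k\ge1$ and let $W=\sum_{C\subset G}\binom{\spr(C)}{k}$. Lemma \ref{lem:spares} gives $\EE W=(\gamma_0^k/k!+o(1))\mu$ and $\EE\sum_{C\subset G}\spr(C)^{2k}=O(\mu)$. Since $\EE Z^2=O(\mu^2)$, we have $\EE[Z\one_{\cG^c}]=o(\mu)$. By the Cauchy--Schwarz inequality,
\[ \EE[W\one_{\cG^c}]\le\Big(\EE\sum_{C\subset G}\spr(C)^{2k}\Big)^{1/2}\big(\EE[Z\one_{\cG^c}]\big)^{1/2}=o(\mu). \]
Thus $\EE[W\one_\cG]=(\gamma_0^k/k!+o(1))\mu$.

The variable $W^2$ counts pairs of copies $C,C'$, each with a $k$-set of spares. On $\cG$, the pairs in the same cluster contribute at most $(2\log_2d)^{2k}$ times the number of pairs in which $C'$ is a relocation of $C$. The expected number of these is at most $\mu\exp(v(n-v)q^d)=O(\mu)$. As $\mu\sim d$, their expected contribution is $o(\mu^2)$.

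Now fix a scattered pair $C,C'$ and condition on $C\cup C'\subset G$. Any $\ell$ further pairs are present with probability at most $q^\ell$. So the choices in which the $2k$ stars are edge-disjoint from each other and from $C\cup C'$ contribute at most
\[ \Big(\frac{(v(n-v))^k}{k!}\Big)^2q^{2dk}=\Big(\frac{\gamma_0^k}{k!}\Big)^2+o(1). \]

Consider the other choices that can occur on $\cG$. The chosen stars of each copy are edge-disjoint, by (ii). So a star of one copy shares an edge with the other copy, or with a star of the other copy. Given the remaining data, this leaves $O(d^2)$ possibilities for its center. Hence there are $O(d^2v^{2k}n^{2k-1})$ such choices.

On $\cG$, every relocation of $C$ meets every relocation of $C'$ in a matching. So each star of one copy shares at most one edge with the other copy, and at most one with each star of the other copy. The stars therefore contain at least $2dk-k^2-2k$ pairs outside $C\cup C'$. These choices contribute
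\[ O\big(d^2v^{2k}n^{2k-1}q^{2dk}\theta^{k^2+2k}\big)=O\big(d^2\theta^{k^2+2k}/n\big)=o(1). \]

By Lemma \ref{lem:small}, the expected number of scattered pairs is at most $(1+o(1))\mu^2$. We conclude that $\EE[W^2\one_\cG]\le((\gamma_0^k/k!)^2+o(1))\mu^2$. Chebyshev's inequality now gives $W/\mu\to\gamma_0^k/k!$ in probability.

We also know that $Z/\mu\to1$ in probability. So every factorial moment of the empirical distribution of $\spr(C)$, over the copies $C\subset G$, converges in probability to that of $\mathrm{Pois}(\gamma_0)$. Apply the method of moments along almost surely convergent subsequences. It shows that the number of copies with exactly $j$ spares, divided by $\mu$, tends in probability to $e^{-\gamma_0}\gamma_0^j/j!$. On $\cG$ this number is $2^jL_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:gnm}}\label{sec:gnm}

Part 1 was proved in Section \ref{sec:second}. For part 2, we subsample the graph of Section \ref{sec:clusters} and show that its clusters survive almost independently.

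\begin{proof}[Proof of part 2]
Since $\mu_m\to\lambda$, the integer $m$ is admissible and smaller than $m_1$. Generate $G(n,m)$ by keeping a uniformly random set of $m$ edges of $G=G(n,m_1)$. Put
\[ \delta=1-\frac m{m_1},\qquad\kappa=\frac{(m)_h}{(m_1)_h}=\frac{\mu_m}{\mu_{m_1}}. \]
By \eqref{eq:mu}, $\delta=O(\log d/h)$. For $i=O(h)$ we have $(m-i)/(m_1-i)=\exp(-\delta(1+O(d/v)))$. So a set of $\ell=O(h)$ edges of $G$ is kept with probability $\exp(-\delta\ell+o(1))$. In particular, $\kappa=\exp(-\delta h+o(1))$.

Condition on $G$, and suppose that $\cG$ holds. For fixed $k$, the union of the cores of any $k$ distinct clusters has $kh-O(v^{1/3})$ edges. All $k$ cores are therefore kept with probability $(1+o(1))\kappa^k$.

Let $S_j$ be the number of clusters of size $2^j$ whose core is kept, and write $\lambda_j=\lambda e^{-\gamma_0}(\gamma_0/2)^j/j!$. Lemma \ref{lem:clusters} gives $\kappa L_j\to\lambda_j$ in probability, and $\kappa\to0$. So for fixed $J$ and $k_0,\dots,k_J$,
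\[ \EE\Big[\prod_{j\le J}(S_j)_{k_j}\,\Big|\,G\Big]=(1+o(1))\prod_{j\le J}(L_j)_{k_j}\kappa^{k_j}\overset{\mathrm p}{\longrightarrow}\prod_{j\le J}\lambda_j^{k_j}. \]
By the method of moments, $(S_0,\dots,S_J)$ converges in distribution to $(\Pi_0,\dots,\Pi_J)$.

In total, $O(d^3\log d)$ edges lie in some copy but not in the core of its cluster. With probability $1-O(\delta d^3\log d)=1-o(1)$ all of them are kept. In that case a copy is kept exactly when the core of its cluster is. The clusters of size at most $2^J$ then contribute $\sum_{j\le J}2^jS_j$ copies to $G(n,m)$.

Finally, let $Z(G)$ be the number of copies in $G$. The conditional expectation of the number of copies kept from the larger clusters is
\[ \kappa\Big(Z(G)-\sum_{j\le J}2^jL_j\Big)\overset{\mathrm p}{\longrightarrow}\lambda\,\PP\big(\mathrm{Pois}(\gamma_0)>J\big). \]
This limit tends to zero as $J\to\infty$, which completes the proof.
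\end{proof}

\section{Proof of Theorem \ref{thm:gnp}}\label{sec:gnp}

We first find the law of the hitting time, and then compare it with the number of edges of $G(n,p)$.

\begin{proof}[Proof of Corollary \ref{cor:hitting}]
Since $\gamma$ is bounded, we may pass to a subsequence along which $\gamma\to\gamma_0$. Let
\[ m=\Big\lfloor Np^*\exp\Big(\frac{x+(\sigma^2+\gamma)/2}{h}\Big)\Big\rfloor. \]
By \eqref{eq:sigma} and \eqref{eq:mu}, $m$ is admissible and $\mu_m\to\lambda=e^{x+\gamma_0/2}$. The event $\tau>m$ says that $G(n,m)$ contains no cube. By Theorem \ref{thm:gnm}, its probability tends to
\[ \exp\Big(-\sum_{j\ge0}\frac{\lambda e^{-\gamma_0}(\gamma_0/2)^j}{j!}\Big)=\exp\big(-\lambda e^{-\gamma_0/2}\big)=e^{-e^x}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gnp}]
Put $t=\log(Kp^h)=h\log(p/p^*)$, and let $\cE$ be a standard exponential variable independent of $\xi$. The claimed formula is equivalent to
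\begin{equation}\label{eq:goal}
\PP\big(Q_d\subset G(n,p)\big)=\PP\big(\log\cE-\sigma\xi\le t-\sigma^2/2\big)+o(1).
\end{equation}
By \eqref{eq:sigma}, the right side tends to $0$ at $t=-3d^2$ and to $1$ at $t=3d^2$. Both probabilities are non-decreasing in $t$, so we may assume that $|t|\le3d^2$. Then $p\sim p^*$ and $Np\to\infty$, and $p^*\le1/4+o(1)$ by \eqref{eq:theta}.

Realize $G(n,p)$ by stopping the random graph process at an independent time $M\sim\mathrm{Bin}(N,p)$. Define
\[ T=h\log\frac\tau{Np^*}-\frac{\sigma^2+\gamma}2,\qquad Y=h\log\frac M{Np}. \]
Then $G(n,p)$ contains a cube exactly when $\tau\le M$, that is, when $T-Y\le t-(\sigma^2+\gamma)/2$.

By Corollary \ref{cor:hitting}, $T$ converges in distribution to $\log\cE$. By the central limit theorem for $M$, the variable $Y/\sigma$ converges in distribution to $\xi$. Both limits are continuous, so the Kolmogorov distances from $T$ to $\log\cE$, and from $Y$ to $\sigma\xi$, tend to zero. Since $T$ and $Y$ are independent, it follows that
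\[ \PP\big(Q_d\subset G(n,p)\big)=\PP\big(\log\cE-\sigma\xi\le t-(\sigma^2+\gamma)/2\big)+o(1). \]
The density of $\log\cE-\sigma\xi$ is at most $1/\sigma$. Moreover, $\sigma\ge dv/n$ and $\gamma\le e^2v/n$. Removing $\gamma$ therefore changes the last probability by $O(1/d)$, and \eqref{eq:goal} follows.
\end{proof}

\end{document}
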